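\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\vv{{\underline{v}}}
\def\ww{{\underline{w}}}
\def\ut{{\underline{t}}}
\def\1{\underline{1}}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\OO{{\cal O}}
\def\mm{{\mathfrak m}}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{examples}
{\smallskip\noindent{\bf Examples\/}.}{\medskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{remarks}
{\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{Poincar\'e series of A'Campo type and generators of semigroups of values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Poincar\'e series of a plane branch is a finite product of integer powers of binomials. The same holds for every branch whose semigroup of values is a complete intersection, and conjecturally for no other branch. We prove a quantitative weak form of this conjecture in all embedding dimensions: if a branch of multiplicity $m$ has a Poincar\'e series of this type, then its semigroup has at most $1+4\log^2m$ minimal generators. It follows that the number of such semigroups with at most $g$ gaps lies between $\exp(c\log^2g)$ and $\exp(C\log^3g)$. We obtain similar bounds for the first relations between the generators, and for equivariant Poincar\'e series of collections of valuations in any dimension.
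\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Campillo, Delgado and Gusein-Zade showed that the Poincar\'e series of a plane branch equals its monodromy zeta function, and extended this equality to curves with several branches: see \cite{duke}. A direct explanation was given in \cite{KOW}. By A'Campo's formula, such a series is a finite product of integer powers of binomials. Equivariant Poincar\'e series of plane valuations have finite decompositions as well \cite{RMC}, and in \cite{top} the equivariant topology is recovered from the factors of these decompositions. For valuations on other spaces the product is usually infinite. One would like to know how much of the structure of a plane singularity is forced by the finiteness of the product alone.

This question is open even for one curve valuation. The Poincar\'e series is then the generating series of a numerical semigroup, and the semigroup is called {\em cyclotomic} if the product is finite. Ciolan, Garc\'{\i}a-S\'anchez and Moree conjectured that the cyclotomic semigroups are exactly the complete intersections \cite{CGM}. They showed that cyclotomic semigroups are symmetric, and they checked the conjecture for Frobenius numbers up to $70$. The conjecture is known for at most three generators \cite{Herzog, CGM}, for four generators \cite{Xing, four}, and for semigroup polynomials with at most two irreducible factors \cite{BHM}. Particular families of symmetric semigroups with many generators were shown not to be cyclotomic in \cite{HM, SS, Zhang}.

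Complete intersections differ from general symmetric semigroups in two quantitative ways. They have at most $1+\log_2m$ minimal generators, where $m$ is the multiplicity \cite{AG}, whereas a symmetric semigroup may have $m-1$. Also, there are far fewer of them. Here we prove that all cyclotomic semigroups have both properties, up to one more logarithmic factor. A cyclotomic semigroup has at most $1+4\log^2m$ minimal generators (Theorem~\ref{gen}), and $O(\log^2m)$ relations in the degrees where relations first appear (Theorem~\ref{rel}). There are at most $\exp(C\log^3g)$ cyclotomic semigroups with at most $g$ gaps, while plane branches already give $\exp(c\log^2g)$ (Theorem~\ref{count}). The best upper bound we know from earlier work is $\exp(O(\sqrt g))$, which comes from counting all products of cyclotomic polynomials \cite{BM}. Theorem~\ref{equiv} is a version of the bound on generators for collections of valuations on a germ of any dimension with an action of a finite group.

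The conjecture itself is not proved here, and neither is the bound $1+\log_2m$ which it predicts. We reach the order $\log m$ only for the generators not exceeding $\lambda m$, with $\lambda<2$ fixed.

The proofs use the coefficients of the logarithm of the Poincar\'e series. Their vanishing outside the semigroup is known, in the language of exponents, from \cite{CGHM}. In \cite{Zhang, Xing, four} these coefficients are treated as power sums of roots of unity and are bounded by the degree of a polynomial. We use instead the positive harmonic function from the classical proof of Carath\'eodory's inequality. Its mean value is only $\log m$, and the monomials corresponding to the generators turn out to be orthogonal with respect to it.

Throughout, $\log$ denotes the natural logarithm.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Poincar\'e series of A'Campo type}\label{sec1}
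%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $(C,0)\subset(\C^n,0)$ be a branch. The orders of the non-zero functions on $C$, computed on the normalization, form a {\em numerical semigroup} $S$, that is, a submonoid of $\Z_{\ge0}$ with finite complement. Every numerical semigroup arises in this way from a monomial curve. Let
$$
m=a_1<a_2<\ldots<a_e
$$
be the minimal generators of $S$. Then $m$ is the multiplicity of $C$, and the embedding dimension of $C$ is at most $e$. The number $\delta$ of {\em gaps} of $S$ (elements of $\Z_{\ge0}\setminus S$) is the $\delta$-invariant of $C$. The Poincar\'e series of the filtration by the order of a function is
$$
P_S(t)=\sum_{s\in S}t^s .
$$
It can be written uniquely as $\prod_{k\ge1}(1-t^k)^{s_k}$ with integers $s_k$.

\begin{definition}
The series $P_S$ is {\em of A'Campo type}, and $S$ is {\em cyclotomic}, if only finitely many $s_k$ differ from zero.
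\end{definition}

The {\em Ap\'ery set} ${\rm Ap}(S)$ consists of the least elements of $S$ in the $m$ residue classes modulo $m$. It contains $0,a_2,\ldots,a_e$. Put
\begin{equation}\label{apery}
A_S(t)=(1-t^m)P_S(t)=\sum_{w\in{\rm Ap}(S)}t^w .
\end{equation}
Then $|A_S(t)|\le m$ for $|t|\le1$. If $S$ is cyclotomic, $A_S$ has no zeros in the open unit disc.

\begin{remark}
The converse is also true. The polynomial $A_S$ is monic with constant term $1$. If it has no zeros in the open disc, then all its zeros lie on the unit circle, and by Kronecker's theorem they are roots of unity.
\end{remark}

\begin{examples}
{\bf 1.} The semigroup $S$ is a {\em complete intersection} if the monomial curve $(t^{a_1},\ldots,t^{a_e})$ is one. If its equations have weighted degrees $d_1,\ldots,d_{e-1}$, then $P_S=\prod(1-t^{d_j})/\prod(1-t^{a_i})$. So $S$ is cyclotomic.

{\bf 2.} Let $b$ be an odd element of $S$, and put $S'=2S+b\,\Z_{\ge0}$, where $2S=\{2s:s\in S\}$. Then $S'$ is the disjoint union of $2S$ and $b+2S$. Hence
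\begin{equation}\label{double}
P_{S'}(t)=\frac{1-t^{2b}}{1-t^b}\,P_S(t^2),\qquad \delta(S')=2\delta(S)+\frac{b-1}2 .
\end{equation}
Thus $S'$ is cyclotomic if $S$ is. Both $S$ and $b$ are determined by $S'$: the even elements of $S'$ form $2S$, and $b$ is its least odd element. Starting from $\Z_{\ge0}$ and taking $b=3,5,9,\ldots,2^k+1$ in turn, one obtains the cyclotomic semigroup
$$
\langle 2^k,\ 2^k+1,\ 2^k+2,\ 2^k+4,\ \ldots,\ 2^k+2^{k-1}\rangle ,
$$
for which $e=1+\log_2m$.

{\bf 3.} The semigroup $\langle m,m+1,\ldots,2m-2\rangle$ is symmetric and has $e=m-1$. It is not cyclotomic for $m\ge5$ \cite{HM, SS}.
\end{examples}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Series without zeros supported on a semigroup}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We state the basic inequality in the generality needed in Section~\ref{sec5}. For branches it suffices to take $r=1$ and $\Gamma$ trivial.

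Let $\Gamma$ be a finite Abelian group with dual group $\widehat\Gamma$. Let $M$ be a submonoid of $\Z^r_{\ge0}\times\Gamma$ whose only element of the form $(\underline0,\alpha)$ is the neutral element $0$. For $u=(\vv,\alpha)$ put $|u|=|\vv|=v_1+\ldots+v_r$ and $\tau^u=\alpha\,\ut^{\vv}$. We regard $\tau^u$ as the function $(\ut,\chi)\mapsto\chi(\alpha)\,\ut^{\vv}$ on $\C^r\times\widehat\Gamma$.

\begin{definition}
A subset $X\subset M\setminus\{0\}$ is an {\em antichain} if $u-u'\notin M$ for all distinct $u,u'\in X$. A non-zero element of $M$ is a {\em minimal generator} if it is not a sum of two non-zero elements of $M$.
\end{definition}

The minimal generators form an antichain. Let $F=\sum_{u\in M}f_u\tau^u$ be a series with complex coefficients and $f_0=1$. Its formal logarithm is also supported on $M$:
$$
\log F=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}(F-1)^k=\sum_{u\in M\setminus\{0\}}c_u\tau^u .
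$$
If $u$ is a minimal generator, then only the term $k=1$ contributes to $c_u$, so $c_u=f_u$.

\begin{statement}\label{bessel}
Let $\rho>0$. Assume that, for each $\chi\in\widehat\Gamma$, the series $F(\ut,\chi)$ converges and has no zeros in a neighbourhood of the closed polydisc $|t_i|\le\rho$, and that $\log|F|\le L$ on this polydisc. Then, for every antichain $X$,
$$
\sum_{u\in X}|c_u|^2\rho^{2|u|}\le4L^2 .
$$
\end{statement}

\begin{proof}
Let $K=(S^1)^r\times\widehat\Gamma$, with the Haar measure of total mass $1$. The functions $\tau^u$, $u\in\Z^r\times\Gamma$, are the characters of $K$. For each $\chi$, the function $F(\ut,\chi)$ has a holomorphic logarithm on a slightly larger polydisc, whose Taylor series is $\sum c_u\tau^u$. Therefore the function
$$
h(\underline z,\chi)=L-\log|F(\rho\underline z,\chi)|\ \ge\ 0
$$
on $K$ has the absolutely convergent Fourier expansion
\begin{equation}\label{h}
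h=L-\frac12\sum_{u\in M\setminus\{0\}}\rho^{|u|}\left(c_u\tau^u+\overline{c_u}\,\tau^{-u}\right).
\end{equation}
The sets $M\setminus\{0\}$ and $-M$ are disjoint. So the Fourier coefficient of $h$ equals $L$ at $0$, equals $-\frac12c_u\rho^{|u|}$ at $u\in M\setminus\{0\}$, and vanishes outside $M\cup(-M)$.

We may assume that $X$ is finite. Put
$$
\varphi=\sum_{u\in X}c_u\rho^{|u|}\tau^u,\qquad Q=\sum_{u\in X}|c_u|^2\rho^{2|u|}.
$$
For distinct $u,u'\in X$, the difference $u-u'$ lies outside $M\cup(-M)$. Hence $\tau^u$ and $\tau^{u'}$ are orthogonal with respect to the weight $h$. It follows that
$$
\int_Kh=L,\qquad\int_K|\varphi|^2h=LQ,\qquad\int_K\overline\varphi\,h=-\frac Q2 .
$$
Since $h\ge0$, the Cauchy--Schwarz inequality gives $Q^2/4\le L\cdot LQ$.
\end{proof}

\begin{remark}
The exponent $2$ in Statement~\ref{bessel} cannot be lowered. Let $k$ be a power of $2$, and let $R$ be the Rudin--Shapiro polynomial of degree $k-1$. Its coefficients are $\pm1$, and $|R|\le\sqrt{2k}$ on the unit disc \cite{Rudin}. Take $M=\{0,k,k+1,\ldots\}$, $F=\exp(t^kR(t))$, $\rho=1$ and $L=\sqrt{2k}$. Then the sum of $|c_u|^2$ over the minimal generators is $k=L^2/2$. Thus removing the square from Theorem~\ref{gen} below requires more information about $A_S$ than its support, its size and the absence of zeros.
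\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Poincar\'e series, generators and relations}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we write $\log A_S(t)=\sum_{n\ge1}c_nt^n$.

\begin{theorem}\label{gen}
Let the Poincar\'e series of a branch of multiplicity $m$ be of A'Campo type, and let $a_1<\ldots<a_e$ be the minimal generators of its semigroup. Then
\begin{equation}\label{main}
e\le1+4\log^2m .
\end{equation}
In particular, the embedding dimension of the branch is at most $1+4\log^2m$. Moreover,
\begin{equation}\label{first}
\sum_{m<a_i<2m}\left(2-\frac{a_i}m\right)\le2\log m .
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{apery}), Statement~\ref{bessel} applies to $M=S$, $F=A_S$, $L=\log m$ and any $\rho<1$. The set $\{a_2,\ldots,a_e\}$ is an antichain, and $c_{a_i}=1$ for $i\ge2$. Hence $\sum_{i\ge2}\rho^{2a_i}\le4\log^2m$. Letting $\rho$ tend to $1$ gives (\ref{main}).

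Every non-zero element of $S$ below $2m$ is a minimal generator, and $m\notin{\rm Ap}(S)$. So, for $0<n<2m$, the coefficient $c_n$ is $1$ if $n$ is one of $a_2,\ldots,a_e$, and is $0$ otherwise. The Fej\'er kernel
$$
\sum_{|n|<2m}\left(1-\frac{|n|}{2m}\right)z^n=\frac1{2m}\left|1+z+\ldots+z^{2m-1}\right|^2
$$
is non-negative on the unit circle. Integrating it against the non-negative function (\ref{h}), we get
$$
\log m-\sum_{m<a_i<2m}\left(1-\frac{a_i}{2m}\right)\rho^{a_i}\ge0 .
$$
Letting $\rho$ tend to $1$ gives (\ref{first}).
\end{proof}

\begin{remarks}
{\bf 1.} For $1<\lambda<2$, inequality (\ref{first}) shows that at most $1+\frac{2}{2-\lambda}\log m$ minimal generators lie in $[m,\lambda m]$. The inequality is optimal up to a constant factor. For the last semigroup of Example~2, its left hand side exceeds $k-1$, and its right hand side is $2k\log2<1.39\,k$.

{\bf 2.} The proof also locates a zero when (\ref{main}) fails. Let $S$ be any numerical semigroup with $e>1+4\log^2m$, and let $R$ be the least modulus of a zero of $A_S$. By the theorem and the remark in Section~\ref{sec1}, $R<1$. Statement~\ref{bessel} applies to all $\rho<R$, so
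$$
R\le\left(\frac{4\log^2m}{e-1}\right)^{1/(2a_e)} .
$$
\end{remarks}

For $n\in S$, let $\nu(n)$ be the number of ways to write $n=k_1a_1+\ldots+k_ea_e$ with $k_i\in\Z_{\ge0}$. The set $I=\{n:\nu(n)\ge2\}$ satisfies $I+S\subset I$. Let $B$ be the set of those $n\in I$ for which $n-s\notin I$ for every non-zero $s\in S$. These are the degrees in which relations first appear. They are known as the {\em Betti-minimal} elements of $S$.

For $n\in B$, a minimal system of quasihomogeneous equations of the monomial curve contains exactly $\nu(n)-1$ equations of degree $n$. For a complete intersection, therefore, $\sum_{n\in B}(\nu(n)-1)\le e-1\le\log_2m$.

\begin{theorem}\label{rel}
If $P_S$ is of A'Campo type, then
$$
\sum_{n\in B}(\nu(n)-1)^2\le144\log^2m .
$$
\end{theorem}

\begin{proof}
Put $D(t)=\prod_{i=1}^e(1-t^{a_i})$ and $N(t)=D(t)P_S(t)$. Since $1/D=\sum_{n\in S}\nu(n)t^n$, we have
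$$
N(t)=1-D(t)\sum_{n\in I}(\nu(n)-1)\,t^n .
$$
Thus $N-1$ is supported on $I$. Let $n\in B$ and write $\nu=\nu(n)$. By the definition of $B$, the coefficient of $t^n$ in $N$ is $1-\nu$. Also, $n$ is not a sum of two or more elements of $I$, so $t^n$ has the same coefficient in $\log N$. As $A_S=N/\prod_{i\ge2}(1-t^{a_i})$, we obtain
$$
c_n=1-\nu+\sum_{i\ge2,\ a_i\mid n}\frac{a_i}n .
$$
Each generator dividing $n$ gives its own representation of $n$, so the last sum has at most $\nu$ terms. The quotients $n/a_i$ are distinct integers. They are at least $2$, because a minimal generator has only one representation. Therefore the sum is at most
$$
\frac12+\frac{\nu-1}3\le\frac56\,(\nu-1),
$$
and $|c_n|\ge(\nu-1)/6$. The set $B$ is an antichain, so Statement~\ref{bessel} with $\rho\to1$ gives $\sum_{n\in B}c_n^2\le4\log^2m$. The theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
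\section{The number of Poincar\'e series of A'Campo type}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let ${\cal N}(g)$ be the number of different Poincar\'e series of A'Campo type of branches with $\delta\le g$, in all embedding dimensions. In other words, ${\cal N}(g)$ is the number of cyclotomic semigroups with at most $g$ gaps.

\begin{theorem}\label{count}
As $g\to\infty$,
$$
\left(\frac1{6\log2}+o(1)\right)\log^2g\ \le\ \log{\cal N}(g)\ \le\ (4+o(1))\log^3g .
$$
\end{theorem}

\begin{proof}
Let $S$ have at most $g$ gaps, $g\ge1$. The numbers $1,\ldots,m-1$ are gaps, so $m\le g+1$. If $f$ is a gap, then for each $0\le k\le f$ one of $k$ and $f-k$ is a gap, so $f\le2g-1$. For $i\ge2$ the number $a_i-m$ is a gap. Hence all minimal generators are at most $3g$. A semigroup is determined by its generators, so Theorem~\ref{gen} gives
$$
{\cal N}(g)\le(3g)^{1+4\log^2(g+1)} .
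$$

For the lower bound, choose odd numbers $b_k$ with $8^k<b_k<2\cdot8^k$, $k=1,\ldots,n$. Put $S_0=\Z_{\ge0}$ and $S_k=2S_{k-1}+b_k\Z_{\ge0}$. We claim that $S_k$ is cyclotomic and $\delta(S_k)<2\cdot8^k$. If this holds for $S_{k-1}$, then all gaps of $S_{k-1}$ are less than $4\cdot8^{k-1}$, so $b_k\in S_{k-1}$. By (\ref{double}), $S_k$ is cyclotomic and
$$
\delta(S_k)<4\cdot8^{k-1}+8^k<2\cdot8^k .
$$
By Example~2, different sequences $(b_k)$ give different semigroups $S_n$. The number of sequences is $\prod_{k=1}^n(8^k/2)\ge2^{3n^2/2}$. It remains to take $n=\lfloor\log_8(g/2)\rfloor$.
\end{proof}

\begin{remarks}
{\bf 1.} The semigroup $S_n$ above is generated by $2^n$ and the numbers $2^{n-k}b_k$. Since $b_1>2$ and $b_{k+1}>4b_k$, it is the semigroup of a plane branch with $n$ Puiseux pairs: see \cite{Wall}. So the lower bound holds already for plane branches.

{\bf 2.} The number of symmetric semigroups with $g$ gaps is at least $2^{g/3-2}$, by the following standard construction. Put $f=2g-1$ and let $Y$ be any set of integers in the interval $(f/3,f/2)$. Take $0$, the elements of $Y$, and all integers $k>f/2$ with $f-k\notin Y\cup\{0\}$. They form a symmetric semigroup with largest gap $f$.
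\end{remarks}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$G$-Poincar\'e series of collections of valuations}\label{sec5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let a finite group $G$ act on a germ $(V,0)$ of dimension $d\ge1$, with local ring $\OO$ and maximal ideal $\mm$. Let $\mu$ be the least colength of an ideal generated by a system of parameters. If $V$ is Cohen--Macaulay, $\mu$ is its multiplicity. Let $v_1,\ldots,v_r$ be valuations on $\OO$ with values in $\Z_{\ge0}\cup\{\infty\}$ which vanish on units and are positive on $\mm$. Curve valuations and divisorial valuations centred at the origin are examples.

For $\alpha\in G^*={\rm Hom}(G,\C^*)$, let $\OO^\alpha$ be the space of germs on which $G$ acts through $\alpha$, and let $J^\alpha(\vv)=\{f\in\OO^\alpha:\vv(f)\ge\vv\}$. For $I\subset\{1,\ldots,r\}$, let $\1_I$ be the characteristic vector of $I$, and let $\1=(1,\ldots,1)$. Put
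$$
p_{\vv,\alpha}=\sum_I(-1)^{|I|}\dim J^\alpha(\vv+\1_I)/J^\alpha(\vv+\1),\qquad
P^*(\ut)=\sum_{\vv\ge\underline0,\ \alpha}p_{\vv,\alpha}\,\alpha\,\ut^{\vv}.
$$
By inclusion--exclusion, $p_{\vv,\alpha}$ is the Euler characteristic of the projectivization of the set $\{f\in\OO^\alpha:\vv(f)=\vv\}$. Series of this kind were considered in \cite{MMJ}. The series $P^*$ is supported on the {\em equivariant semigroup of values}
$$
S^G=\{(\vv(f),\alpha):\ f\in\OO^\alpha,\ \vv(f)\in\Z^r_{\ge0}\}\subset\Z^r_{\ge0}\times G^* .
$$
A unit can belong to $\OO^\alpha$ only for the trivial character $\alpha$. So $S^G$ satisfies the assumption of Section~\ref{sec2} with $\Gamma=G^*$, and the constant term of $P^*$ is $1$.

\begin{definition}
The series $P^*$ is {\em of A'Campo type} if it is a finite product of integer powers of binomials $1-\alpha\,\ut^{\ww}$ with $\alpha\in G^*$ and $\ww\in\Z^r_{\ge0}\setminus\{\underline0\}$.
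\end{definition}

\begin{remark}
The $G$-Poincar\'e series $P^G_{\{v_i\}}$ of \cite{RMC, top} belongs to the Grothendieck ring of $(G,r)$-sets. Sending a $(G,r)$-set $(X,\ww,\alpha)$ to the sum of $\alpha_x\ut^{\ww(x)}$ over the $G$-fixed points $x\in X$ is a ring homomorphism, and it takes $P^G_{\{v_i\}}$ to $P^*$. For an irreducible $(G,r)$-set $T$ with non-zero weights, it takes $1-T$ either to $1$ or to a binomial as above. So, if $P^G_{\{v_i\}}$ is a finite product of powers of such elements $1-T$, as it is for plane valuations, then $P^*$ is of A'Campo type.
\end{remark}

\begin{theorem}\label{equiv}
Assume that $P^*$ is of A'Campo type. Then, for every $x\ge1$,
$$
\sum p_{\vv,\alpha}^2\ \le\ 30\,\bigl(\log\mu+(d+r+1)\log(6x)\bigr)^2 ,
$$
where the sum is over the minimal generators $(\vv,\alpha)$ of $S^G$ with $|\vv|\le x$. For $r=1$, the right hand side also bounds the number of these generators.
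\end{theorem}

\begin{proof}
Let $|\vv|=k$. Then $\OO^\alpha\cap\mm^{k+1}\subset J^\alpha(\vv+\1)$. The spaces $\OO^\alpha/(\OO^\alpha\cap\mm^{k+1})$ lie in different isotypic components of $\OO/\mm^{k+1}$. If $\mathfrak q$ is a parameter ideal of colength $\mu$, it follows that
$$
\sum_\alpha|p_{\vv,\alpha}|\le2^r\dim\OO/\mm^{k+1}\le2^r\dim\OO/{\mathfrak q}^{k+1}\le2^r\mu\binom{k+d}d .
$$
There are $\binom{k+r-1}{r-1}$ vectors $\vv$ with $|\vv|=k$. So, on the polydisc $|t_i|\le\rho<1$ and for every character $\chi$ of $G^*$,
$$
|P^*(\ut,\chi)|\le2^r\mu\sum_{k\ge0}\binom{k+d}d\binom{k+r-1}{r-1}\rho^k\le\frac{2^r\mu}{(1-\sqrt\rho)^{\,d+r+1}} .
$$
The last step writes $\rho^k=\rho^{k/2}\rho^{k/2}$ and bounds a sum of products by the product of the sums.

Take $\rho=\exp(-1/x)$. Then $1-\sqrt\rho\ge1/(3x)$, and therefore $|P^*|\le\mu\,(6x)^{d+r+1}$ on this polydisc. The binomials $1-\chi(\alpha)\ut^{\ww}$ do not vanish on the open unit polydisc, so neither does $P^*$. Apply Statement~\ref{bessel} with $L=\log\mu+(d+r+1)\log(6x)$ to the set of minimal generators $u$ of $S^G$ with $|u|\le x$. For these generators $c_u=p_u$ and $\rho^{2|u|}\ge\exp(-2)$. Since $4\exp(2)<30$, the inequality follows.

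For $r=1$, one has $p_{v,\alpha}=\dim J^\alpha(v)/J^\alpha(v+1)\ge1$ for every $(v,\alpha)\in S^G$. This gives the last assertion.
\end{proof}

\begin{remark}
The bound in Theorem~\ref{equiv} does not depend on the group $G$ or on the choice of the $r$ valuations.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} A.~Assi, P.A.~Garc\'{\i}a-S\'anchez. Constructing the set of complete intersection numerical semigroups with a given Frobenius number. Appl. Algebra Engrg. Comm. Comput. 24 (2013), 133--148.

\bibitem{BHM} A.~Borz\`{\i}, A.~Herrera-Poyatos, P.~Moree. Cyclotomic numerical semigroup polynomials with at most two irreducible factors. arXiv:2101.08823.

\bibitem{BM} D.W.~Boyd, H.L.~Montgomery. Cyclotomic partitions. In: Number theory (Banff, 1988), de Gruyter, 1990, 7--25.

\bibitem{duke} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. The Alexander polynomial of a plane curve singularity via the ring of functions on it. Duke Math. J. 117 (2003), 125--156.

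\bibitem{MMJ} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. On Poincar\'e series of filtrations on equivariant functions of two variables. arXiv:math/0605087.

\bibitem{RMC} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. Equivariant Poincar\'e series of filtrations. arXiv:1005.5656.

\bibitem{top} A.~Campillo, F.~Delgado, S.M.~Gusein-Zade. Equivariant Poincar\'e series of filtrations and topology. arXiv:1202.4300.

\bibitem{CGHM} A.~Ciolan, P.A.~Garc\'{\i}a-S\'anchez, A.~Herrera-Poyatos, P.~Moree. Cyclotomic exponent sequences of numerical semigroups. Discrete Math. 345 (2022).

\bibitem{CGM} E.-A.~Ciolan, P.A.~Garc\'{\i}a-S\'anchez, P.~Moree. Cyclotomic numerical semigroups. SIAM J. Discrete Math. 30 (2016), 650--668.

\bibitem{four} Cyclotomic numerical semigroups of embedding dimension four are complete intersections. Preprint, arXiv:2612.07434.

\bibitem{HM} A.~Herrera-Poyatos, P.~Moree. Coefficients and higher order derivatives of cyclotomic polynomials: old and new. Expo. Math. 39 (2021).

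\bibitem{Herzog} J.~Herzog. Generators and relations of abelian semigroups and semigroup rings. Manuscripta Math. 3 (1970), 175--193.

\bibitem{KOW} O.~Kivinen, A.~Oblomkov, D.~Wyss. Discriminants and motivic integration. arXiv:2503.18449.

\bibitem{Rudin} W.~Rudin. Some theorems on Fourier coefficients. Proc. Amer. Math. Soc. 10 (1959), 855--859.

\bibitem{SS} M.~Sawhney, D.~Stoner. On symmetric but not cyclotomic numerical semigroups. SIAM J. Discrete Math. 32 (2018).

\bibitem{Wall} C.T.C.~Wall. Singular points of plane curves. Cambridge University Press, 2004.

\bibitem{Xing} Y.~Xing. Cyclotomic numerical semigroups with four minimal generators. arXiv:2611.41226.

\bibitem{Zhang} Z.-L.~Zhang. A power-sum obstruction to cyclotomicity in a family of symmetric numerical semigroups. arXiv:2609.29484.

\end{thebibliography}

\end{document}
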